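\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{notation}{Basic notation and terminology}

\numberwithin{equation}{section}

\def\lam{\lambda}
\def\sig{\sigma}
\def\vsig{\varsigma}
\def\Ome{\Omega}
\def\VPhi{\varPhi}
\def\VPsi{\varPsi}
\def\hchi{\widehat{\chi}}
\def\hpsi{\widehat{\psi}}
\def\hxi{\widehat{\xi}}
\def\CA{\mathscr{A}}
\def\CJ{\mathscr{J}}
\def\CK{\mathscr{K}}
\def\CV{\mathscr{V}}
\def\CX{\mathscr{X}}
\def\kk{\Bbbk}
\def\jc{\CJ^{\circ}}
\def\cp{C_{P}(\sig)}
\def\cj{C_{\CJ}(\sig)}
\def\jcc{C_{\CJ}(\sig)^{\circ}}
\def\inv{^{-1}}
\def\irr{\operatorname{Irr}}
\def\UT{\operatorname{UT}}
\newcommand{\frob}[2]{\langle #1 , #2 \rangle}
\newcommand{\set}[2]{\{ #1 \colon #2 \}}

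\begin{document}

\title[Supercharacters of involutive algebra groups]{The Cayley transform and the supercharacters of involutive algebra groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $P = 1+\CJ$ be an algebra group over a finite field of odd characteristic, and let $\sig$ be an involution on $\CJ$. Andr\'e, Freitas and Neto proved that the Glauberman correspondence carries the standard supercharacter theory of $P$ to a supercharacter theory of the fixed point subgroup $\cp$, whose supercharacters are orbit sums composed with the inverse Cayley transform $\VPsi$. We give a short proof of their theorem in its full generality. It rests on the observation that $\VPsi(xy\inv)$ and $\VPsi(x)-\VPsi(y)$ always lie in the same two-sided orbit of $P$. This makes the orbit sums idempotent under convolution, and a parity count then identifies their constituents.
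\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Supercharacter theories were defined by P. Diaconis and I.M. Isaacs in \cite{DiaIsa}, following work of C. Andr\'e \cite{And1} and N. Yan \cite{Yan} on the unitriangular group $\UT_{n}(\kk)$ over a finite field $\kk$. Let $G$ be a finite group, and let $\irr(G)$ be the set of its irreducible complex characters. A \textit{supercharacter theory} for $G$ consists of a partition $\CX$ of $\irr(G)$ and a partition $\CK$ of $G$, both into non-empty parts, with the following properties.
\begin{enumerate}
\item[(S1)] $\CX$ and $\CK$ have the same number of parts.
\item[(S2)] One of the parts of $\CK$ is $\{1\}$.
\item[(S3)] If $X \in \CX$, then $\sum_{\chi \in X} \chi(1)\chi$ is constant on every part of $\CK$.
\end{enumerate}
The parts of $\CK$ are the \textit{superclasses}, and the characters in (S3), or suitable multiples of them, are the \textit{supercharacters}.

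The main examples in \cite{DiaIsa} are the \textit{algebra groups} $P = 1+\CJ$, where $\CJ$ is a finite-dimensional nilpotent $\kk$-algebra. If $\kk$ has odd characteristic $p$ and $\CJ$ carries an involution $\sig$, one may also form the subgroup $\cp = \set{x \in P}{\sig(x) = x\inv}$; the Sylow $p$-subgroups of the finite symplectic, orthogonal and unitary groups arise in this way. Supercharacter theories in the symplectic and orthogonal cases were found by C. Andr\'e and A.M. Neto \cite{AndNet1,AndNet2}. S. Andrews \cite{Andrews} treated pattern subgroups of $\UT_{n}(\kk)$ with an involution that reflects entries in the anti-diagonal, by realising normalised orbit sums as induced characters.

The general result is due to C. Andr\'e, P. Freitas and A.M. Neto \cite[Theorem~3.8]{AFN}. It holds for all $\CJ$ and $\sig$, and it also identifies the irreducible constituents of the orbit sums: they are the Glauberman correspondents of the $\sig$-invariant constituents of the standard supercharacters of $P$. The proof in \cite{AFN} relies on \cite[Theorem~2.1]{And2}, by which every $\sig$-invariant irreducible character of $P$ is induced from a $\sig$-invariant linear character of an algebra subgroup, compatibly with the Glauberman correspondence. Together with the restriction theorem for supercharacters from \cite{DiaIsa}, this reduces the problem to supercharacters with a linear constituent, which are handled by Clifford theory.

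The aim of this paper is to prove the same theorem (Theorem~\ref{thm:main} below) directly, without induced characters or any reduction to smaller groups. We show in Proposition~\ref{prop:key} that, up to two-sided orbits, the inverse Cayley transform turns quotients into differences. One computation then yields the supercharacter theories of both $P$ and $\cp$, and they are compared by finding the parity of a multiplicity in two ways. From character theory we use only the orthogonality relations, the fact that groups of odd order have odd character degrees, and the defining property of the Glauberman correspondence, which is needed to state the theorem.

The construction and the statements are those of \cite{AFN}, whose notation we keep; our contribution is the proof. The idea of obtaining an orbit formula by comparing convolution on a group with convolution on an additive group comes from the orbit method, where M. Boyarchenko and M. Sabitova \cite[Theorem~1.1]{BoySab} apply it to the exponential map. The first formula in the proof of Proposition~\ref{prop:key} is the classical resolvent identity, and discarding non-fixed pairs modulo $2$ is the device familiar from the Brauer homomorphism.

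\begin{notation}
We fix a finite field $\kk$ of odd characteristic $p$, a finite-dimensional associative $\kk$-algebra $\CA$ with identity, and an \textit{involution} $\sig$ on $\CA$. Thus $\sig$ is additive, reverses products, satisfies $\sig^{2} = \mathrm{id}$ and preserves $\kk \cdot 1$; it need not be $\kk$-linear. We also fix a $\sig$-invariant nilpotent subalgebra $\CJ$ of $\CA$, and put $P = 1+\CJ$. The group $P$ has odd order, and $\frac12(x+y) \in P$ whenever $x,y \in P$.

The dual group of a finite additive group $\CV$ is denoted by $\CV^{\circ}$, and $\frob{\cdot}{\cdot}$ is the usual scalar product of functions on a finite group. We let $\sig$ act on $x \in P$, on $a \in \CJ$ and on $\lam \in \jc$ by
$$x^{\sig} = \sig(x\inv), \qquad a^{\sig} = -\sig(a), \qquad \lam^{\sig}(a) = \lam(a^{\sig}),$$
and write $\cp$ and $\cj$ for the subgroups of fixed points in $P$ and in $\CJ$. Every $\nu \in \jcc$ has exactly one $\sig$-fixed extension to $\CJ$, namely $a \mapsto \nu\big(\frac12(a+a^{\sig})\big)$. By means of this extension, we identify $\jcc$ with $\set{\lam \in \jc}{\lam^{\sig} = \lam}$.

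The \textit{Cayley transform} $\VPhi \colon \CJ \to P$ and its inverse $\VPsi \colon P \to \CJ$ are
$$\VPhi(a) = (1+a)(1-a)\inv, \qquad \VPsi(x) = (x-1)(x+1)\inv = 1-2(x+1)\inv.$$
The map $\VPsi$ commutes with conjugation by elements of $P$. Since $\VPsi(x\inv) = -\VPsi(x)$ and $\VPsi(\sig(x)) = \sig(\VPsi(x))$, we also have $\VPsi(x^{\sig}) = \VPsi(x)^{\sig}$. Hence $\VPsi$ maps $\cp$ bijectively onto $\cj$.
\end{notation}

\section{Superclasses} \label{sec:classes}

The group $P$ acts on both sides of $\CJ$ by multiplication, and on both sides of $\jc$ by $(x\lam y)(a) = \lam(x\inv a y\inv)$. These actions satisfy
\begin{equation} \label{eq:twist}
(xmy)^{\sig} = \sig(y)\, m^{\sig} \sig(x) \qquad (x,y \in P)
\end{equation}
for $m \in \CJ$, and therefore also for $m \in \jc$. It follows that the rule $z \cdot m = zm\sig(z)$ defines actions of $P$ on $\cj$ and on $\jcc$, with $(z\cdot\lam)(z\cdot a) = \lam(a)$. We write $\Ome_{P}(m) = \set{zm\sig(z)}{z \in P}$ for the orbit of $m$.

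The next lemma is obtained in \cite[Theorem~2.4 and Proposition~3.4]{AFN} from Glauberman's Lemma. We include a direct proof by the standard square root argument.

\begin{lemma} \label{lem:fixed}
Let $m$ be a $\sig$-fixed element of $\CJ$ or of $\jc$. Then $PmP$ is $\sig$-invariant, and its set of $\sig$-fixed elements is $\Ome_{P}(m)$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:twist}, the set $PmP$ is $\sig$-invariant and the elements of $\Ome_{P}(m)$ are fixed. Conversely, suppose that $xmy$ is fixed, so that $xmy = \sig(y)m\sig(x)$. Then $w = \sig(y)\inv x$ satisfies $wm = m\sig(w)$, and hence so does every power of $w$. As $|P|$ is odd, some power $t$ of $w$ has $t^{2} = w$. Thus $wm = tm\sig(t)$, and $xmy = \sig(y)wmy = zm\sig(z)$ for $z = \sig(y)t$.
\end{proof}

The \textit{superclasses} of $P$ are the sets $1+PaP$ with $a \in \CJ$, and the \textit{superclasses} of $\cp$ are their non-empty intersections with $\cp$. Since
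\begin{equation} \label{eq:scale}
x-1 = 2\VPsi(x) \cdot \tfrac12(x+1) \qquad (x \in P),
\end{equation}
we have $1+P(2a)P = \VPhi(PaP)$. So the superclasses of $P$ are the sets $\VPhi(PaP)$ with $a \in \CJ$. By Lemma~\ref{lem:fixed}, those of $\cp$ are the sets $\VPhi(\Ome_{P}(a))$ with $a \in \cj$.

We now come to the observation on which the proof depends.

\begin{proposition} \label{prop:key}
For all $x,y \in P$, the elements $\VPsi(x)-\VPsi(y)$ and $\VPsi(xy\inv)$ lie in the same two-sided orbit of $P$ on $\CJ$.
\end{proposition}

\begin{proof}
The two expressions for $\VPsi$ give
\begin{align*}
\VPsi(x)-\VPsi(y) &= 2(y+1)\inv - 2(x+1)\inv = \Big(\frac{x+1}{2}\Big)\inv\, \frac{x-y}{2}\, \Big(\frac{y+1}{2}\Big)\inv, \\
\VPsi(xy\inv) &= (xy\inv-1)(xy\inv+1)\inv = \frac{x-y}{2}\, \Big(\frac{x+y}{2}\Big)\inv.
\end{align*}
The three inverted factors on the right belong to $P$, so both elements lie in the two-sided orbit of $\frac12(x-y)$.
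\end{proof}

\section{Supercharacters} \label{sec:chars}

We treat $P$ and $\cp$ together. Let $(G,\CV)$ be one of the following pairs.
\begin{enumerate}
\item[(a)] $(P,\CJ)$, with $P \times P$ acting on $\CJ$ and on $\jc$ by $m \mapsto xmy\inv$.
\item[(b)] $(\cp,\cj)$, with $P$ acting on $\cj$ and on $\jcc$ by $m \mapsto zm\sig(z)$.
\end{enumerate}
The words ``orbit'' and ``invariant'', applied to $\CV$ or $\CV^{\circ}$, refer to these actions. In both cases $\VPsi$ is a bijection from $G$ to $\CV$ which takes superclasses to orbits. Moreover, the orbits on $\CV$ are the non-empty sets $PaP \cap \CV$; in case (b) this is Lemma~\ref{lem:fixed}.

For an orbit $\Ome \subseteq \CV^{\circ}$, define functions on $\CV$ and on $G$ by
$$F_{\Ome} = \sum_{\mu \in \Ome} \mu \qquad \text{and} \qquad \vsig_{\Ome} = F_{\Ome} \circ \VPsi.$$
Every function on $\CV$ is uniquely of the form $\sum_{\mu \in \CV^{\circ}} c_{\mu}\mu$, and it is invariant exactly when $\mu \mapsto c_{\mu}$ is constant on orbits. Hence the $F_{\Ome}$ form a basis of the space of invariant functions on $\CV$. In particular, there are as many orbits on $\CV^{\circ}$ as on $\CV$.

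\begin{theorem} \label{thm:idem}
In both cases {\rm (a)} and {\rm (b)}, each orbit $\Ome \subseteq \CV^{\circ}$ determines a subset $Y(\Ome)$ of $\irr(G)$ such that
$$\vsig_{\Ome} = \sum_{\chi \in Y(\Ome)} \chi(1)\chi.$$
The sets $Y(\Ome)$ are non-empty, pairwise disjoint, and cover $\irr(G)$. Together with the superclasses, they form a supercharacter theory for $G$.
\end{theorem}

\begin{proof}
Write $F = F_{\Ome}$ and $\vsig = \vsig_{\Ome}$. The function $F$ is constant on each set $PaP \cap \CV$. As $\VPsi$ commutes with conjugation, $\vsig$ is a class function of $G$. Furthermore, for $x,y \in G$ both $\VPsi(xy\inv)$ and $\VPsi(x)-\VPsi(y)$ belong to $\CV$, and so Proposition~\ref{prop:key} gives
$$\vsig(xy\inv) = F\big(\VPsi(x)-\VPsi(y)\big).$$
Consider the convolution $(f \ast g)(x) = |G|\inv \sum_{y \in G} f(xy\inv)g(y)$. Putting $a = \VPsi(x)$ and substituting $b = \VPsi(y)$, we obtain
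$$(\vsig \ast \vsig)(x) = \frac{1}{|\CV|} \sum_{b \in \CV} F(a-b)F(b) = \sum_{\mu,\nu \in \Ome} \mu(a) \frob{\nu}{\mu} = F(a) = \vsig(x).$$

By the generalised orthogonality relation \cite[Theorem~2.13]{Isa}, the functions $\chi(1)\chi$, for $\chi \in \irr(G)$, are pairwise orthogonal idempotents under $\ast$. If we write $\vsig = \sum_{\chi} c_{\chi}\, \chi(1)\chi$, it follows that $c_{\chi}^{2} = c_{\chi}$ for all $\chi$. This proves the formula, with $Y(\Ome) = \set{\chi}{c_{\chi} = 1}$, and this set is non-empty because $\vsig(1) = |\Ome|$.

The sum of all the $F_{\Ome}$ is the regular character of $\CV$. Since $\VPsi(1) = 0$, the sum of all the $\vsig_{\Ome}$ is the regular character $\sum_{\chi} \chi(1)\chi$ of $G$. Thus every $\chi$ lies in exactly one $Y(\Ome)$. Finally, (S1) is the equality of the numbers of orbits on $\CV^{\circ}$ and on $\CV$, (S2) holds because $\{0\}$ is an orbit, and (S3) is the invariance of $F_{\Ome}$.
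\end{proof}

In case (a) we recover the standard theory of \cite{DiaIsa}. Following \cite{AFN}, we normalise its supercharacters as
$$\hxi_{\lam} = \frac{|P\lam|}{|P\lam P|}\, \vsig_{P\lam P} \qquad (\lam \in \jc).$$
(By Eq.~\eqref{eq:scale}, the supercharacter attached to $\lam$ in \cite{DiaIsa}, which is defined with $x-1$ in place of $\VPsi(x)$, is $\hxi_{\lam^{2}}$.) All we need is that $\frob{\hchi}{\hxi_{\lam}} \neq 0$ if and only if $\hchi \in Y(P\lam P)$, for $\hchi \in \irr(P)$.

For a function $f$ on $P$, put $f^{\sig}(x) = f(x^{\sig})$, and let $\irr_{\sig}(P)$ be the set of $\sig$-fixed irreducible characters of $P$. Since $|P|$ is odd, Glauberman's theorem (\cite{Gla}; see \cite[Theorem~13.1]{Isa}) states the following. The restriction to $\cp$ of any $\hchi \in \irr_{\sig}(P)$ has a unique irreducible constituent $\pi_{P}(\hchi)$ of odd multiplicity, and $\pi_{P} \colon \irr_{\sig}(P) \to \irr(\cp)$ is a bijection. For $\lam \in \jcc$, we set
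$$X(\lam) = \set{\pi_{P}(\hchi)}{\hchi \in \irr_{\sig}(P),\ \frob{\hchi}{\hxi_{\lam}} \neq 0}.$$
We can now state the main theorem, which comprises Theorems~3.6, 3.7 and~3.8 of \cite{AFN}.

\begin{theorem}[Andr\'e, Freitas, Neto] \label{thm:main}
Let $\CJ$ be a $\sig$-invariant nilpotent subalgebra of $\CA$, let $P = 1+\CJ$, and let $\lam \in \jcc$. Then
$$\sum_{\chi \in X(\lam)} \chi(1)\chi(x) = \sum_{\mu \in \Ome_{P}(\lam)} \mu(\VPsi(x))$$
for all $x \in \cp$; in particular, this character is constant on the superclasses of $\cp$. For $\lam,\mu \in \jcc$, we have $X(\lam) = X(\mu)$ if and only if $\mu \in \Ome_{P}(\lam)$. The sets $X(\lam)$ and the superclasses form a supercharacter theory for $\cp$.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}} \label{sec:proof}

All the assertions follow from case (b) of Theorem~\ref{thm:idem} once we know that
\begin{equation} \label{eq:goal}
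X(\lam) = Y(\Ome_{P}(\lam)).
\end{equation}
Write $C = \cp$, fix $\chi \in \irr(C)$, and consider the multiplicity
$$N = \frob{(\vsig_{P\lam P})_{C}}{\chi}$$
of $\chi$ in the restriction of $\vsig_{P\lam P}$ to $C$. We show that $\chi$ belongs to either side of Eq.~\eqref{eq:goal} precisely when $N$ is odd. Recall that all irreducible characters of $P$ and of $C$ have odd degree, and that $P\lam P$ is $\sig$-invariant by Lemma~\ref{lem:fixed}.

First, we expand $\vsig_{P\lam P}$ in irreducible characters of $P$. Case (a) of Theorem~\ref{thm:idem} gives
$$N = \sum_{\hpsi \in Y(P\lam P)} \hpsi(1) \frob{\hpsi_{C}}{\chi}.$$
Since $\VPsi$ commutes with $\sig$, the character $\vsig_{P\lam P}$ is $\sig$-fixed, so $\sig$ permutes $Y(P\lam P)$. The characters $\hpsi$ and $\hpsi^{\sig}$ agree on $C$, and thus the terms with $\hpsi \neq \hpsi^{\sig}$ cancel in pairs modulo $2$. A term with $\hpsi = \hpsi^{\sig}$ is odd if and only if $\pi_{P}(\hpsi) = \chi$, and there is at most one such term. Therefore $N$ is odd if and only if $\chi \in X(\lam)$.

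Second, we expand $F_{P\lam P}$ in linear characters of $\cj$. For $\nu \in \jcc$, let $m_{\nu}$ be the number of $\mu \in P\lam P$ whose restriction to $\cj$ is $\nu$. The restriction of $F_{P\lam P}$ to $\cj$ is $\sum_{\nu} m_{\nu}\nu$. It is invariant under the maps $a \mapsto za\sig(z)$, so $m_{\nu}$ takes a constant value $m_{\Ome}$ on each orbit $\Ome \subseteq \jcc$. Composing with $\VPsi$, we get
$$(\vsig_{P\lam P})_{C} = \sum_{\Ome} m_{\Ome}\, \vsig_{\Ome}.$$
Now let $\Ome$ be the unique orbit with $\chi \in Y(\Ome)$, and choose $\nu \in \Ome$. By case (b) of Theorem~\ref{thm:idem}, we have $N = m_{\nu}\,\chi(1)$. The characters $\mu$ and $\mu^{\sig}$ agree on $\cj$, so $\sig$ permutes the set counted by $m_{\nu}$. The only possible fixed point is the unique $\sig$-fixed extension of $\nu$, which we have identified with $\nu$. Hence $m_{\nu}$ is odd if and only if $\nu \in P\lam P$, and by Lemma~\ref{lem:fixed} this means that $\Ome = \Ome_{P}(\lam)$. Therefore $N$ is odd if and only if $\chi \in Y(\Ome_{P}(\lam))$.

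This establishes Eq.~\eqref{eq:goal}, and with it the theorem. \qed

\section{The classical groups} \label{sec:classical}

As an illustration, we recall how the parametrisation in \cite[Section~6]{AFN} follows. Let $\CA$ be the algebra of $n \times n$ matrices over $\kk$, let $\alpha \mapsto \overline{\alpha}$ be an automorphism of $\kk$ of order at most $2$, and let $\sig(a) = u\inv \overline{a}^{\mathtt{T}} u$, where $u = \pm u^{\mathtt{T}}$ is an anti-diagonal matrix with entries $\pm 1$ on the anti-diagonal. Take $P = \UT_{n}(\kk)$. For the usual choices of $u$, the group $\cp$ is a Sylow $p$-subgroup of $Sp_{2m}(\kk)$, $O^{+}_{2m}(\kk)$, $O_{2m+1}(\kk)$ or $U_{n}(\kk)$.

Call $d \in \CJ$ \textit{basic} if no row or column of $d$ has two non-zero entries. Define $\lam_{d} \in \jc$ by $\lam_{d}(a) = \vartheta\big(\sum_{i<j} d_{ij}a_{ij}\big)$, where $\vartheta$ is a non-trivial additive character of $\kk$ which factors through the absolute trace. It is known that the basic matrices $d$ form a set of representatives for the two-sided orbits on $\CJ$, and that the corresponding $\lam_{d}$ do the same on $\jc$ (see \cite{Yan,DiaIsa}).

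\begin{proposition}
The superclasses and the supercharacters of $\cp$ are the sets $\VPhi(\Ome_{P}(d))$ and the characters $\vsig_{\Ome_{P}(\lam_{d})}$, listed without repetition as $d$ runs over the basic matrices with $d^{\sig} = d$.
\end{proposition}

\begin{proof}
The map $a \mapsto a^{\sig}$ reflects the entries in the anti-diagonal, conjugates them, and changes some of their signs. So, if $d$ is basic, then $d^{\sig}$ is basic and $(\lam_{d})^{\sig} = \lam_{d^{\sig}}$. A two-sided orbit which contains a fixed element is $\sig$-invariant, and then its basic representative is fixed, by uniqueness. The result now follows from Lemma~\ref{lem:fixed} and Theorem~\ref{thm:main}.
\end{proof}

For these groups, suitable multiples of the supercharacters are also induced from linear characters of explicit subgroups. That additional fact is not part of Theorem~\ref{thm:main} and is not reproved here; see \cite{AFN,AndNet2,Andrews}.

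\end{document}
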